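\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ph}{{\mathcal P}}
\newcommand{\Tr}{{\mathcal T}}
\newcommand{\Ze}{{\mathcal Z}}
\newcommand{\Rem}{{\mathcal R}}
\newcommand{\Dom}{{\mathcal D}}
\newcommand{\im}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\md}[1]{\lfloor#1\rceil}
\newcommand{\pb}[2]{\{#1;#2\}}

\numberwithin{equation}{section}

\begin{document}

\title{A SHORT PROOF OF THE BIRKHOFF NORMAL FORM THEOREM FOR PDEs WITH
TAME MODULUS}
\author{Claude}
\date{Autonomous unpublished manuscript}
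\maketitle

\begin{abstract}
We give a short proof of the abstract normal form theorem of Bambusi
and Gr\'ebert. The tame inequality is applied once, to the original
nonlinearity, which it bounds in a weighted norm adapted to the
frequency cutoff. After a rescaling, the theorem follows from an
elementary normal form statement with no small divisors and no
distinction between high and low modes. One estimate in the original
statement, the bound $CR^2$ on the distance of the transformation from
the identity, is false for general frequencies. We give a
counterexample, prove the bound with the optimal exponent $2-1/(2r)$,
and recover $CR^2$ when the cubic terms are nonresonant.
\end{abstract}

\tableofcontents

\section{Introduction}

Birkhoff normal forms are a standard tool for proving that small
solutions of a Hamiltonian PDE stay small for long times. Bambusi and
Gr\'ebert \cite{BG}, extending \cite{Bam03}, proved an abstract theorem
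which covers many semilinear equations and makes no assumption on the
linear frequencies. The purpose of this paper is to give a short and
self-contained proof of it.

\smallskip

Recall first the situation in finite dimension. If
$H_0=\sum_j\omega_j(p_j^2+q_j^2)/2$ and $P$ vanishes to third order,
then for every $r\geq1$ there is a canonical transformation $\Tr$ with
\begin{equation}
\label{I.1}
(H_0+P)\circ\Tr=H_0+\Ze+\Rem\ ,
\end{equation}
where $\Ze$ is a resonant polynomial of degree at most $r+2$ and $\Rem$
is of higher order. In infinite dimension the divisors accumulate at
zero. One then fixes a cutoff $N$ and allows in $\Ze$ the monomials
whose divisor is smaller than $\gamma/N^\alpha$ and which contain at
most two modes of index larger than $N$. The insight of
\cite{Bam03,BG} is that monomials with three such modes are negligible
in high Sobolev norms, provided the nonlinearity is tame.

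Most of the proof in \cite{BG} is spent on carrying tameness through
the normalization. It introduces a tame norm on multilinear maps, and
estimates Poisson brackets and Lie series in that norm. It then
composes $r$ transformations on shrinking domains, separating high and
low modes at each step and following two families of remainders and
their dependence on $N$.

\smallskip

We avoid all of this by the following remark. For $s>2$ consider the
weight
\begin{equation}
\label{I.2}
w_j=\max\left(j^2,\,N^{2-s}j^s\right)\ .
\end{equation}
A tame polynomial is bounded in the corresponding Hilbert norm,
uniformly in $N$. In the other direction, if the modulus of a
polynomial is bounded in this norm, then its part with three high modes
is $O(N^{2-s})$ in the Sobolev norm of index $s$. Each fact takes a few
lines (Lemma \ref{high}). So it is enough to preserve
\emph{boundedness} in a weighted norm, and the normalization does this
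for all weights at once. High modes can be ignored until the
construction is over.

The dependence on $N$ is removed by measuring amplitudes and
frequencies in units of $\gamma/N^\alpha$. We then divide only by
numbers of modulus at least one, and the remaining statement
(Proposition \ref{mainlemma}) is proved as in finite dimension, with a
single Lie transform. Apart from the definitions, the proof uses only
the basic theory of ordinary differential equations in Banach spaces,
Taylor's formula and the Schwarz lemma.

\smallskip

One estimate in \cite{BG} has to be corrected.\footnote{All references
to \cite{BG} are to the arXiv text of November 2004.} Theorem 2.13
there asserts that $\Tr^{\pm1}$ moves the points of the ball of radius
$R$ by at most $CR^2$, whereas the iterative lemma from which it is
deduced gives $CN^\alpha R^2\simeq R^{2-1/(2r)}$. We show that the
first bound is false in general and that the exponent in the second is
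optimal (Proposition \ref{sharp}). We prove the second bound for all
frequencies, and the first under a nonresonance condition on the cubic
terms. That condition follows from each of the nonresonance conditions
used in \cite{BG} to draw dynamical conclusions. Every other assertion
of the theorem is proved as stated, under the same hypotheses.

\smallskip

Several later works give other proofs of normal forms of this kind, for
more special nonlinearities or frequencies. Gr\'ebert \cite{Gre07}
simplifies the argument by passing to the polynomials with localized
coefficients of Delort and Szeftel. Bambusi, Feola and Montalto
\cite{BFM} iterate in the class of polynomials with zero momentum and
bounded coefficients, and Liu and Xiang \cite{LX} use weighted bounds
on the coefficients. In these works the high modes are controlled
through the structure of the coefficients, which a general
nonlinearity with tame modulus does not have.

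Most of our tools are known. The modulus is due to Nikolenko
\cite{Nik86}. Majorant norms with arbitrary weights are used
systematically by Biasco, Massetti and Procesi \cite{BMP}, in an
iterative scheme with Diophantine frequencies. They also record an
observation of Maspero, that their norms control the tame norm of
\cite{BG}; Lemma \ref{high}(b) goes in the opposite direction. The use
of one generating function goes back to Hori \cite{Hor66}, and the
closest version for PDEs is that of Faou and Gr\'ebert \cite{FG}.
Removing all monomials whose divisor exceeds a threshold, whatever
their indices, is done for instance in \cite[Section 6]{BBGI}.
Weights that change at a cutoff appear in Bourgain's work \cite{Bou04},
and the norm given by \eqref{I.2} is equivalent to the $J$-functional
of real interpolation \cite{BL}. What we have not found in the
literature is the use of \eqref{I.2} to replace the tame calculus, and
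the counterexample.

\section{Statement of the abstract result}
\label{statement}

Let $\Ph_s$ be the Hilbert space of real sequences
$z=(p_j,q_j)_{j\geq1}$ with
$$
\norm z_s^2:=\sum_{j\geq1}j^{2s}(p_j^2+q_j^2)<\infty\ ,
$$
and let $B_s(R)$ be its open ball of radius $R$ about the origin. The
Hamiltonian vector field of a function $f$ is
$X_f=(-\partial_qf,\partial_pf)$, and $\pb fg:=dg\,X_f$. We consider
\begin{equation}
\label{ham}
H=H_0+P\ ,\qquad H_0=\sum_{j\geq1}\omega_jI_j\ ,\qquad
I_j=\frac{p_j^2+q_j^2}{2}\ ,
\end{equation}
where the $\omega_j$ are arbitrary real numbers. The function $P$ is
real, is smooth near the origin of $\Ph_s$ for large $s$, and has Taylor
expansion $P_3+P_4+\dots$, with $P_d$ homogeneous of degree $d$.

\subsection{Tame maps and their modulus}

\begin{definition}
Let $X$ be a homogeneous polynomial vector field of degree $n$, and
$\tilde X$ the associated symmetric $n$-linear map. It is called
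\emph{$s$-tame} if
\begin{equation}
\label{tame}
\|\tilde X(z^{(1)},\dots,z^{(n)})\|_s\leq
C\sum_{i=1}^n\|z^{(i)}\|_s\prod_{m\neq i}\|z^{(m)}\|_1\ .
\end{equation}
The \emph{modulus} $\md X$ of a polynomial map is obtained by replacing
each coefficient by its absolute value. A polynomial $f$ belongs to
$T_M^s$ if the homogeneous parts of $\md{X_f}$ are $s$-tame, and to
$T_M$ if this holds for every $s>1$.
\end{definition}

We shall work in the variables $\xi_j=(p_j+\im q_j)/\sqrt2$ and
$\eta_j=(p_j-\im q_j)/\sqrt2$, in which
$X_f=(\im\partial_\eta f,-\im\partial_\xi f)$. A polynomial
$f=\sum f_{kl}\xi^k\eta^l$ is real when $\overline{f_{kl}}=f_{lk}$, and
\begin{equation}
\label{eigen}
\pb{H_0}{\xi^k\eta^l}=\im\,\omega\cdot(k-l)\,\xi^k\eta^l\ .
\end{equation}
The change of variables $L$ acts on each pair $(p_j,q_j)$ by the same
unitary matrix, so $\md{L^{\pm1}}$ is bounded on every $\Ph_s$. The
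coefficients of $\md{LXL^{-1}}$ are at most those of
$\md L\circ\md X\circ\md{L^{-1}}$, and likewise with $L$ and $L^{-1}$
exchanged. Hence $T_M^s$ is the same class in both sets of variables.

\subsection{The theorem}

\begin{definition}
A polynomial $\Ze=\sum\Ze_{kl}\xi^k\eta^l$ is in
\emph{$(\gamma,\alpha,N)$-normal form} if each of its monomials
satisfies
$$
|\omega\cdot(k-l)|<\frac{\gamma}{N^\alpha}\qquad\text{and}\qquad
\sum_{j>N}(k_j+l_j)\leq2\ .
$$
\end{definition}

The hypothesis on $P$ is that of \cite{BG}:
\begin{itemize}
\item[(H)] For each $s\geq1$, $X_P$ is a $C^\infty$ map from a
neighbourhood of the origin of $\Ph_s$ into $\Ph_s$, and $P_d\in T_M$
for all $d\geq3$.
\end{itemize}
The next condition is used only in the last item of the theorem.
\begin{itemize}
\item[(CNR)] There is $\gamma'>0$ such that
$|\omega\cdot(k-l)|\geq\gamma'\mu^{-\alpha}$ for every cubic monomial
$\xi^k\eta^l$, where $\mu$ is the smallest index of its three factors.
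\end{itemize}

\begin{theorem}
\label{main}
Assume {\rm (H)}. Fix $\gamma,\alpha>0$, an integer $r\geq1$ and
$s\geq2\alpha r^2+2$. There are $R_s,C_s>0$ such that the following
holds for $0<R<R_s$, with $N:=[R^{-1/(2r\alpha)}]$. There is an
analytic canonical transformation $\Tr_R$, defined together with its
inverse on $B_s(2R)$ and mapping $B_s(R/3)$ into $B_s(R)$, such that:
\begin{itemize}
\item[(i)] One has
\begin{equation}
\label{nf}
H\circ\Tr_R=H_0+\Ze+\Rem\ ,
\end{equation}
where $\Ze\in T_M$ is a polynomial of degree at most $r+2$ in
$(\gamma,\alpha,N)$-normal form, $\Rem$ is of class $C^\infty$, and
\begin{equation}
\label{rem}
\sup_{\norm z_s\leq R}\norm{X_\Rem(z)}_s\leq C_sR^{r+\frac32}\ .
\end{equation}
\item[(ii)] The estimate
\begin{equation}
\label{disp}
\sup_{\norm z_s\leq R}\norm{\Tr_R^{\pm1}(z)-z}_s\leq C_sR^{\beta}
\end{equation}
holds with $\beta=2-\frac1{2r}$.
\item[(iii)] Under {\rm (CNR)} it holds with $\beta=2$, and with $C_s$
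depending also on $\gamma'$.
\end{itemize}
\end{theorem}

\begin{remark}
\label{domain}
If $\omega_j=O(j^{2s})$, then $H_0$ is continuous on $\Ph_s$ and
\eqref{nf} holds on the whole ball. For arbitrary frequencies $H_0$ is
only densely defined. In that case \eqref{nf} holds at the points of
the ball with $(\omega_jp_j,\omega_jq_j)_j\in\Ph_s$, a property which
$\Tr_R$ preserves.
\end{remark}

This is \cite[Theorem 2.13]{BG}, except that \eqref{disp} is stated
there with $\beta=2$ for all frequencies. That statement is false:

\begin{proposition}
\label{sharp}
Fix $\gamma,\alpha,r,s$ as above, and let
$$
\omega_j=(2r+4)^{-j^2}\ ,\qquad P=I_1\sum_{j\geq2}e^{-j}q_j\ .
$$
Then {\rm (H)} holds. If $\beta>2-\frac1{2r}$, no family of canonical
transformations $\Tr_R:B_s(R/3)\to B_s(R)$ satisfies both {\rm (i)} and
\eqref{disp} for all small $R$.
\end{proposition}

The dynamical corollaries of \cite{BG} assume the following condition.
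\begin{itemize}
\item[($r$-NR)] For all large $N$ one has
$|\omega\cdot m|\geq\gamma/N^\alpha$ for every integer vector $m$ with
$0<\sum_j|m_j|\leq r+2$ and $\sum_{j>N}|m_j|\leq2$.
\end{itemize}

\begin{corollary}
Under {\rm (H)} and {\rm ($r$-NR)}, Theorem \ref{main} holds with
$\beta=2$, and $\Ze$ depends only on the actions.
\end{corollary}

\begin{proof}
For a cubic monomial $\sum_j(k_j-l_j)$ is odd, so $k\neq l$. Condition
($r$-NR), with $N$ the larger of $\mu$ and a fixed constant, therefore
gives (CNR). For small $R$ it also forces $k=l$ in each monomial of
$\Ze$.
\end{proof}

The weaker nonresonance conditions in \cite[Section 3]{BG} allow
exceptional vectors $m$, but all of these have $\sum_jm_j=0$. By the
same parity argument they too imply (CNR).

\section{Proof of the Normal Form Theorem}
\label{proof}

In this section $z=(\xi,\eta)$ is complex, and inequalities between
vectors are meant componentwise.

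\subsection{Properties of the weighted norms}

A \emph{weight} is a sequence $w$ with $w_j\geq1$. For a vector $z$ and
a polynomial $f$ without constant term we put
$$
\norm z_w^2:=\sum_{j\geq1}w_j^2(|\xi_j|^2+|\eta_j|^2)\ ,\qquad
|f|_w:=\sup_{\norm z_w\leq1}\norm{\md{X_f}(z)}_w\ .
$$
It is enough to take the supremum over $z\geq0$. For $w_j=j^s$ we write
$|f|_s$; this is finite if $f\in T_M^s$. Two properties are immediate
from the definition:
\begin{itemize}
\item[(M1)] if $|g_{kl}|\leq|f_{kl}|$ for all $k,l$, then
$|g|_w\leq|f|_w$;
\item[(M2)] if $f$ vanishes to order $d$ at the origin, then
$\norm{X_f(z)}_w\leq|f|_w\norm z_w^{d-1}$ for $\norm z_w\leq1$.
\end{itemize}

\begin{lemma}
\label{bracket}
Let $f,g$ have degree at most $D$ and finite norm. Then
$\norm{d\md{X_f}(z)}\leq2^{D-1}|f|_w$ for $\norm z_w\leq1$, and
$|\pb fg|_w\leq2^D|f|_w|g|_w$.
\end{lemma}

\begin{proof}
Let $Y=\md{X_f}$ and $W=\md{X_g}$. For $z,v\geq0$ in the unit ball,
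positivity of the coefficients gives
$$
dY(z)v\leq Y(z+v)\leq2^{D-1}Y\left(\tfrac{z+v}2\right)\ ,
$$
which proves the first bound. The second follows, since
$X_{\pb fg}=dX_g\,X_f-dX_f\,X_g$ is dominated coefficientwise by
$dW\,Y+dY\,W$.
\end{proof}

Given $N\geq1$, write $z=\bar z+\hat z$, where $\bar z$ contains the
modes $j\leq N$ and $\hat z$ the others. Let $f^{>N}$ be the sum of the
monomials of $f$ of degree at least three in $\hat z$. The next lemma
is the only place where an estimate is drawn from tameness.

\begin{lemma}
\label{high}
Let $s>2$, $\theta:=N^{2-s}$ and $w_j:=\max(j^2,\theta j^s)$.
\begin{itemize}
\item[(a)] For every polynomial $f$ one has
$|f^{>N}|_s\leq\theta\,|f|_w$.
\item[(b)] If $f\in T_M$ is homogeneous, then $|f|_w$ is bounded
uniformly in $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z\geq0$ with $\norm z_s\leq1$, and put
$y:=\bar z+\hat z/\theta$. Since $w_j=j^2$ for $j\leq N$ and
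$w_j=\theta j^s$ for $j>N$, we have $\norm y_w\leq1$. Each monomial of
$X_{f^{>N}}$ has at least two factors in $\hat z$, and $\theta\leq1$.
Therefore
$$
\md{X_{f^{>N}}}(z)\leq\theta^2\md{X_f}(y)\ .
$$
Now use $\norm{\cdot}_s\leq\theta^{-1}\norm{\cdot}_w$.

(b) One has $\norm z_1\leq\norm z_w\leq\norm z_2+\theta\norm z_s\leq
2\norm z_w$. If $Y=\md{X_f}$ has degree $n$, then \eqref{tame} with the
indices $2$ and $s$ gives
\[
\norm{Y(z)}_w\leq\norm{Y(z)}_2+\theta\norm{Y(z)}_s\leq
C\left(\norm z_2+\theta\norm z_s\right)\norm z_1^{n-1}\leq
2C\norm z_w^n\ .\qedhere
\]
\end{proof}

We shall not need to propagate tameness, because for a normal form it
is automatic.

\begin{lemma}
\label{auto}
Let $s\geq1$. If $|f|_s<\infty$ and $f^{>N}=0$, then $f\in T_M^s$.
\end{lemma}

\begin{proof}
The polynomial $f$ is a finite sum of terms $m(\bar z)h(\hat z)$, with
$m$ a monomial and $h$ homogeneous of degree at most two. By (M1) we
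may consider one such term, with nonnegative coefficients. Then
$$
\md{X_{mh}}=h\,\md{X_m}+m\,\md{X_h}\ .
$$
Fixing $\bar z$ with $m(\bar z)\neq0$ shows that $\md{X_h}$, which is
constant or linear, is bounded on $\Ph_s$. By the Cauchy--Schwarz
inequality, $|h(u)|\leq C\norm u_1$ if $h$ is linear, and
$|\tilde h(u,v)|\leq C\norm u_s\norm v_1$ if $h$ is quadratic. Each
coordinate of $\bar z$ is bounded by $\norm z_1$, and $\md{X_m}$ has
finitely many components. So in each term of the multilinear map at
most one argument needs the norm $\norm\cdot_s$. This is \eqref{tame}.
\end{proof}

\subsection{The main lemma and conclusion of the proof}

The following statement involves no cutoff, no tameness and no small
parameter. Call a polynomial \emph{admissible} if it is real, all its
monomials have degree between $3$ and $r+2$, and its norm is finite for
some weight.

\begin{proposition}
\label{mainlemma}
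Let $H_\nu=\sum_j\nu_jI_j$ with $\nu_j\in\R$, and let $Q$ be
admissible. There are admissible polynomials $\chi$ and $K$, where $K$
contains only monomials with $|\nu\cdot(k-l)|<1$, with the following
property.

Let $w$ be any weight with $|Q|_w\leq M$. Then
$|\chi|_w+|K|_w\leq C$, the flow $\Phi^t$ of $X_\chi$ is holomorphic on
the ball $\norm z_w<\rho$ for $|t|\leq1$, and on this ball
\begin{gather}
\label{flow}
\norm{\Phi^t(z)-z}_w\leq C\norm z_w^2\ ,\qquad
\norm{d\Phi^t(z)^{-1}}\leq C\ ,
\\
\label{conj}
(H_\nu+Q)\circ\Phi^1=H_\nu+K+G\ ,\qquad
\norm{X_G(z)}_w\leq C\norm z_w^{r+2}\ .
\end{gather}
The constants $C,\rho>0$ depend only on $r$ and $M$.
\end{proposition}

\begin{proof}
We construct $\chi$ together with $g=\pb{H_\nu}\chi$. Put
$Ah:=\pb\chi h$ and
\begin{equation}
\label{E}
E:=Q+\sum_{n=1}^{r-1}A^n\left(\frac Q{n!}-\frac g{(n+1)!}\right)\ .
\end{equation}
Denote homogeneous parts by a subscript. The bracket of terms of
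degrees $a,b\geq3$ has degree $a+b-2>\max(a,b)$, so $E_d$ involves only
the $\chi_a$ and $g_a$ with $a<d$. We can therefore define, for
$d=3,\dots,r+2$ in turn:
\begin{itemize}
\item $K_d$, the sum of the monomials of $E_d$ with
$|\nu\cdot(k-l)|<1$;
\item $g_d:=E_d-K_d$;
\item $\chi_d$, obtained from $g_d$ by dividing the coefficient of
$\xi^k\eta^l$ by $\im\,\nu\cdot(k-l)$.
\end{itemize}
These polynomials are real, they do not depend on $w$, and
$\pb{H_\nu}\chi=g$ by \eqref{eigen}. By (M1) each of the three has norm
at most $|E_d|_w$. Lemma \ref{bracket} and induction on $d$ give
$|\chi|_w+|g|_w+|K|_w\leq C$.

On the unit ball we now have $\norm{X_\chi(z)}_w\leq C\norm z_w^2$ and
$\norm{dX_\chi(z)}\leq C$. So for small $\rho$ the flow exists for
$|t|\leq1$, stays in the unit ball, is holomorphic and canonical, and
satisfies \eqref{flow}; the second bound is Gronwall's lemma for the
linearized equation. In particular
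\begin{equation}
\label{pull}
X_{h\circ\Phi^t}=(d\Phi^t)^{-1}X_h\circ\Phi^t\ ,\qquad
\frac d{dt}\,h\circ\Phi^t=(Ah)\circ\Phi^t\ .
\end{equation}

Since $AH_\nu=-g$, we have
\begin{equation}
\label{F}
F:=(H_\nu+Q)\circ\Phi^1-H_\nu=Q\circ\Phi^1-\int_0^1g\circ\Phi^t\,dt\ .
\end{equation}
(When $H_\nu$ is unbounded, this is understood as in Remark
\ref{domain}; see Appendix \ref{app}.) By \eqref{flow} and
\eqref{pull}, the right-hand side has a holomorphic vector field,
bounded by $C$ on the ball of radius $\rho$. For $h=Q$ or $h=g$ the
polynomial $A^rh$ vanishes to order $r+3$, so Taylor's formula in $t$
gives
$$
h\circ\Phi^t=\sum_{n=0}^{r-1}\frac{t^n}{n!}A^nh+O(\norm z_w^{r+3})\ .
$$
Hence $F=E-g+O(\norm z_w^{r+3})=K+O(\norm z_w^{r+3})$. Put $G:=F-K$.
Then $X_G$ is holomorphic, is bounded by $C$, and vanishes to order
$r+2$ at the origin. The Schwarz lemma on complex lines through the
origin gives \eqref{conj}.
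\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, items (i) and (ii)]
From now on constants are independent of $R$ and $\omega$. Put
$\eps:=\gamma/N^\alpha$. For $R<1$ we have
$\frac12R^{-1/(2r\alpha)}\leq N\leq R^{-1/(2r\alpha)}$ and $N\geq1$.
Since $s-2\geq2\alpha r^2$, it follows that
\begin{equation}
\label{par}
\eps\leq\gamma\ ,\qquad\eps^{-1}\leq CR^{-\frac1{2r}}\ ,\qquad
N^{2-s}\leq CR^r\ .
\end{equation}
For a function $f$ let $f_\eps(z):=\eps^3f(z/\eps)$, so that
$X_{f_\eps}(z)=\eps^2X_f(z/\eps)$. With $P':=P_3+\dots+P_{r+2}$ one has
$$
H_0+P'=(H_\nu+Q)_\eps\ ,\qquad\text{where}\quad\nu:=\frac\omega\eps\ ,
\quad Q:=\sum_{d=3}^{r+2}\eps^{d-3}P_d\ .
$$
Let $w$ be the weight of Lemma \ref{high}. By part (b) of that lemma,
$|Q|_s$ and $|Q|_w$ are bounded independently of $R$. Take $\chi$ and
$K$ from Proposition \ref{mainlemma}. From the weight $w$ we use only
$|K|_w\leq C$; the other conclusions are used with the weight $j^s$.

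Define $\Tr_R^{\pm1}(z):=\eps\,\Phi^{\pm1}(z/\eps)$. These maps are
real and canonical. As $R/\eps\to0$, they are analytic on $B_s(2R)$ for
small $R$, and there \eqref{flow} gives
$$
\norm{\Tr_R^{\pm1}(z)-z}_s\leq CR^2/\eps\leq CR^{2-\frac1{2r}}\ .
$$
This proves (ii) and the inclusion $\Tr_R(B_s(R/3))\subset B_s(R)$. By
\eqref{conj}, the identity \eqref{nf} holds with
$$
\Ze:=(K-K^{>N})_\eps\ ,\qquad
\Rem:=G_\eps+(K^{>N})_\eps+(P-P')\circ\Tr_R\ .
$$
The polynomial $\Ze$ is in $(\gamma,\alpha,N)$-normal form by
construction. For every $s'>1$ we have $|Q|_{s'}<\infty$, hence
$|K|_{s'}<\infty$, and Lemma \ref{auto} gives $\Ze\in T_M$.

The three terms of $\Rem$ are smooth. For real $z$ with
$\norm z_s\leq R$ their vector fields satisfy
\begin{align*}
\norm{X_{G_\eps}(z)}_s&\leq C\eps^{-r}R^{r+2}\leq CR^{r+\frac32}\ ,
\\
\norm{X_{(K^{>N})_\eps}(z)}_s&\leq|K^{>N}|_sR^2\leq N^{2-s}|K|_wR^2\leq
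CR^{r+2}\ ,
\\
\norm{X_{(P-P')\circ\Tr_R}(z)}_s&\leq C\norm{X_{P-P'}(\Tr_R(z))}_s\leq
CR^{r+2}\ .
\end{align*}
The first line is \eqref{conj} with \eqref{par}. The second uses (M2),
Lemma \ref{high}(a) and \eqref{par}. The third uses \eqref{flow},
\eqref{pull} and Taylor's formula for the smooth map $X_P$. This proves
\eqref{rem}.
\end{proof}

\begin{remark}
The index $2$ in Lemma \ref{high} can be replaced by any
$\sigma\in(1,s)$, and the proof of \eqref{rem} needs only
$N^{\sigma-s}\leq CR^{r-1/2}$. So items (i) and (ii) hold for all
$s>1+\alpha r(2r-1)$.
\end{remark}

\section{The size of the normalizing transformation}

\subsection{Nonresonant cubic terms}

\begin{proof}[Proof of Theorem \ref{main}, item (iii)]
Inserting \eqref{flow} in the integral equation for the flow gives
$\Phi^{\pm1}(y)=y\pm X_{\chi_3}(y)+O(\norm y_s^3)$, uniformly in $R$.
Therefore, for $\norm z_s\leq R$,
$$
\norm{\Tr_R^{\pm1}(z)-z}_s\leq|\chi_3/\eps|_s\,R^2+CR^3/\eps^2\ .
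$$
The last term is at most $CR^{3-1/r}\leq CR^2$, so it remains to bound
$|\chi_3/\eps|_s$. Since $E_3=P_3$, each coefficient of $\chi_3/\eps$
is either zero or the corresponding coefficient of $P_3$ divided by
$\im\,\omega\cdot(k-l)$. Group the monomials according to whether
$\mu=1$ or $n<\mu\leq2n$, with $n=1,2,4,\dots$ Those with $\mu>n$ belong
to $P_3^{>n}$. By (CNR), (M1) and Lemma \ref{high} with cutoff $n$,
$$
|\chi_3/\eps|_s\leq\frac1{\gamma'}\Big(|P_3|_s+\sum_{n=1,2,4,\dots}
(2n)^\alpha|P_3^{>n}|_s\Big)\leq
\frac C{\gamma'}\sum_{n=1,2,4,\dots}n^{\alpha+2-s}\ .
$$
The series converges because $s-2>\alpha$.
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Proposition \ref{sharp}]
The bilinear map associated with $\md{X_P}$ is bounded from
$\Ph_1\times\Ph_1$ into every $\Ph_s$, so (H) holds. Suppose that a
family $\Tr_R$ exists. For a large integer $a$, let $N$ be the least
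integer with $\gamma/N^\alpha\leq\omega_a/2$, and put
$R:=N^{-2r\alpha}$. Then $N=[R^{-1/(2r\alpha)}]$, and $\omega_a$ is
comparable to $R^{1/(2r)}$. Thus $\log(1/R)$ is comparable to $a^2$,
and $e^{-a}=R^{o(1)}$ as $a\to\infty$.

We claim that $\Ze$ commutes with $I_a$. Consider a monomial of degree
at most $r+2$ with $k_a\neq l_a$, and let $j\leq a$ be the first index
with $k_j\neq l_j$. Then
$$
|\omega\cdot(k-l)|\geq\omega_j-(r+2)\omega_{j+1}\geq\frac{\omega_j}2
\geq\frac\gamma{N^\alpha}\ ,
$$
so the monomial does not occur in $\Ze$. By \eqref{nf} and
\eqref{rem}, the quantity $\sqrt{2I_a}$ therefore varies at a rate at
most $C_sR^{r+3/2}$ along any solution of $H\circ\Tr_R$ in $B_s(R/3)$.

Now let $z(t)$ be the solution of $H$ with $p_1(0)=R/5$ and all other
coordinates initially zero. The action $I_1=R^2/50$ is constant, and
$\dot\xi_j=\im\omega_j\xi_j-e^{-j}I_1/\sqrt2$ for $j\geq2$. Hence
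$$
\sqrt{2I_j(z(t))}=\frac{2e^{-j}I_1}{\omega_j}
\left|\sin\frac{\omega_jt}2\right|\leq e^{-j}I_1|t|\ ,\qquad j\geq2\ .
$$
For $0\leq t\leq\pi/\omega_a$ and large $a$ this gives
$\norm{z(t)}_s\leq R/5+CR^2/\omega_a\leq R/4$. By \eqref{disp},
$\Tr_R^{-1}(z(t))$ is a solution of $H\circ\Tr_R$ which lies in
$B_s(R/3)$ and within $C_sR^\beta$ of $z(t)$. Comparing the values of
$\sqrt{2I_a}$ at $t=0$ and $t=\pi/\omega_a$, we obtain
$$
\frac{e^{-a}R^2}{25\,\omega_a}\leq2C_sR^\beta+
\frac{\pi C_sR^{r+3/2}}{\omega_a}\ .
$$
The left-hand side is $R^{2-\frac1{2r}+o(1)}$, while the right-hand
side is $O(R^\beta+R^{\frac52-\frac1{2r}})$. This is impossible for
large $a$.
\end{proof}

\appendix
\section{The domain of the quadratic part}
\label{app}

Identity \eqref{F} rests on
$\frac d{dt}H_\nu\circ\Phi^t=-g\circ\Phi^t$. If $\nu_j=O(w_j^2)$, then
$H_\nu$ is a continuous quadratic form and this is the chain rule, the
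series for $dH_\nu X_\chi$ being absolutely convergent. The next lemma
covers arbitrary frequencies. Let $\Lambda$ multiply the $j$-th mode by
$|\nu_j|$, and let $\Dom$ be the Banach space with norm
$\norm z_w+\norm{\Lambda z}_w$. On $\Dom$ the form $H_\nu$ is
continuous.

\begin{lemma}
In the setting of Proposition \ref{mainlemma}, if $z\in\Dom$ and
$\norm z_w<\rho$, then $t\mapsto\Phi^t(z)$ is a $C^1$ curve in $\Dom$
for $|t|\leq1$. Hence \eqref{F} holds at $z$.
\end{lemma}

\begin{proof}
A monomial $\xi^k\eta^l$ of $\chi$ contributes to the $j$-th mode of
$X_\chi$ by losing one factor of index $j$. The number $|\nu_j|$ is at
most $|\nu\cdot(k-l)|$ plus the sum of the $|\nu_i|$ over the remaining
factors. Therefore
$$
\Lambda\md{X_\chi}(z)\leq\md{X_g}(z)+d\md{X_\chi}(z)\Lambda z\qquad
\text{for } z\geq0\ .
$$
By Lemma \ref{bracket},
$\norm{\Lambda X_\chi(z)}_w\leq C(1+\norm{\Lambda z}_w)$ whenever
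$\norm z_w\leq1$. So $X_\chi$ is a continuous polynomial vector field
on $\Dom$. Its local solution in $\Dom$ coincides with $\Phi^t(z)$ by
uniqueness, and by Gronwall's lemma it cannot blow up for $|t|\leq1$.
The chain rule now applies in $\Dom$.
\end{proof}

\end{document}
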